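# Statistical Limits of Local Clustering on Sparse Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of a graph a local clustering algorithm has to read. The data are $n$ samples from a nonparametric distribution, joined at random according to a kernel with constant expected degree $d$. This covers degree-balanced sparsified neighborhood graphs and stochastic block models. The answer depends only on $d$ and on the second eigenvalue $\lambda$ of the population random walk. If $d\lambda^4>1$, then $n^{\gamma_*+o(1)}$ queries, with $\gamma_*=\log d/(2\log(d\lambda^2))$, are necessary and sufficient to decide better than chance whether two vertices belong to the same leading cluster. If $d\lambda^4\le1$, then $n^{1-o(1)}$ queries are necessary, although global spectral methods succeed as soon as $d\lambda^2>1$. The lower bound holds for all adaptive algorithms, including every implementation of Personalized PageRank. For two blocks, we show that accuracy jumps at the exponent $\gamma_*$ from chance to the best accuracy attainable from the whole graph.

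## 1 Introduction

A local clustering algorithm starts at a seed vertex and explores a small part of a graph. The best known example is Personalized PageRank (PPR). Such methods are used when a global spectral method would be too expensive, in the hope that little accuracy is lost.

Green, Balakrishnan and Tibshirani [12] examined this hope from a statistical viewpoint. For neighborhood graphs built on samples from an unknown distribution, they gave population-level conditions under which PPR recovers a cluster, and compared these with the conditions known for global methods. They also gave a distribution on which PPR fails. Their graphs are dense, and their negative result concerns one algorithm with a particular tuning. It thus remains to ask whether *locality itself* has a statistical cost. When a sparse graph contains clusters that a global method can find, can some local method find them too, and with how much work?

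We answer this question for a nonparametric family of sparse graphs by finding the exact exponent of the query complexity. There is a threshold for sublinear clustering, and it lies strictly above the Kesten–Stigum threshold that governs global spectral methods.

### 1.1 Local Algorithms

An algorithm accesses a graph on $[n]=\{1,\dots,n\}$ by *queries*. A query names any vertex and returns its full list of neighbors. Queries may be adaptive and randomized, and the algorithm may know the distribution of the graph.

Random walks, push algorithms for PPR [4], evolving sets and local flow methods all fit this description. So do algorithms that sample random vertices or test individual pairs.

### 1.2 Worst-Case Guarantees

The classical guarantees for local clustering [21, 4, 3] have cost at least linear in the volume of the cluster. For clusters of size proportional to $n$, *clustering oracles* do better by labeling only the vertices they are asked about. If the clusters are expanders with normalized cut $\Phi$, then $n^{1/2+O(\Phi)}$ queries suffice [9, 10, 15]. A lower bound of the form $n^{1/2+\Omega(\Phi)}$ is known for related testing problems [8]. The constants in the two exponents do not match, and these results do not locate the point at which sublinear clustering becomes impossible.

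### 1.3 A Nonparametric Model

Let $x_1,\dots,x_n$ be independent samples from a distribution $\mathbb P$ on a space $\mathcal X$. Given the samples, join each pair $i\ne j$ independently with probability $\kappa(x_i,x_j)/n$. The algorithm sees only the graph. We assume the following.

**(A1)** *Constant degree.* The kernel $\kappa$ is symmetric, nonnegative and bounded, and $\int\kappa(x,x')\,d\mathbb P(x')=d>1$ for every $x$.

**(A2)** *Spectral gap.* The integral operator on $L^2(\mathbb P)$ with kernel $K=\kappa/d-1$ has norm $\lambda\in(0,1)$.

Thus $\lambda$ is the largest nontrivial eigenvalue, in absolute value, of the population random walk. Assumption (A1) ensures that a degree does not reveal where a sample lies, so clusters must be found from connectivity. There are two main examples.

- *Sparsified neighborhood graphs.* Here $\kappa(x,x')=w(x)w(x')\mathbf 1\{\|x-x'\|\le r\}$, with weights $w$ chosen to equalize expected degrees. For the uniform distribution on a sphere or flat torus, $w$ is constant.
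- *Stochastic block models* with equal expected degrees. In the *two-block model*, $\mathbb P$ is uniform on $\{\pm1\}$ and $\kappa(x,x')=d(1+\lambda xx')$. Each block has population normalized cut $\Phi=(1-\lambda)/2$.

### 1.4 Cluster Accuracy

Let $\psi:\mathcal X\to[-1,1]$ have mean zero. For a candidate cluster $\mathcal C$, take $\psi=\mathbf 1_{\mathcal C}-\mathbb P(\mathcal C)$. In the two-block model, take $\psi(x)=x$.

**Definition 1.** An algorithm receives independent uniform vertices $u,v$ and returns $Y\in[-1,1]$. Its *advantage* is $\mathbb E[Y\psi(x_u)\psi(x_v)]$. We write $\mathrm{Adv}_n(Q)$ for the supremum of the advantage over algorithms making at most $Q$ queries.

In the two-block model, advantage $a$ corresponds to deciding whether $u$ and $v$ share a block with success probability $(1+a)/2$. An algorithm that estimates the cluster of a seed $u$ is covered by letting $Y$ indicate whether $v$ is in the estimate. A clustering oracle is covered by running it on both vertices, with its preprocessing counted.

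### 1.5 Main Results

Define the *critical exponent*

$$
\gamma_*=\begin{cases}\dfrac{\log d}{2\log(d\lambda^2)}&\text{if }d\lambda^4>1,\\[2mm] 1&\text{if }d\lambda^4\le 1.\end{cases}
$$

In the first case, $1/2<\gamma_*<1$. Our first result is stated formally in Theorems 3 and 5.

**Theorem 1 (Informal).** *With $n^\gamma$ queries and $\gamma<\gamma_*$, no algorithm has nonvanishing advantage for any cluster. If $d\lambda^4>1$, then $n^{\gamma_*}\log^3n$ queries, up to a constant factor, give positive advantage for every cluster correlated with the leading population eigenfunctions.*

The second is stated formally in Theorems 4 and 5.

**Theorem 2 (Informal).** *In the two-block model with $d\lambda^4>1$, the best advantage with $n^\gamma$ queries tends to zero for $\gamma<\gamma_*$. For $\gamma>\gamma_*$, it tends to the best advantage attainable from the whole graph.*

### 1.6 Related Work

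#### 1.6.1 Global methods

In the two-block model, recovery better than chance is possible exactly when $d\lambda^2>1$ [17, 18, 20]. This is the threshold of Kesten and Stigum [16]. Abbe, Li and Sly [1] give global algorithms above the same threshold in the nonparametric model. The optimal two-block accuracy was identified by Mossel, Neeman and Sly [19] and Yu and Polyanskiy [23].

#### 1.6.2 Local methods

Statistical analyses of PPR include [12] for neighborhood graphs and [7, 13] for block models. They study particular algorithms. Algorithms of bounded radius are studied in [14].

Query lower bounds in sparse graphs begin with the $\sqrt n$ bound of Goldreich and Ron [11], which applies until the first cycle is found. Linear lower bounds for sufficiently noisy constraint problems go back to [5]. The closest earlier lower bound that we know is that of Chiplunkar et al. [8]. It also views the cycles found by an algorithm as noisy parity checks, and it gives an exponent $1/2+\Omega(\Phi)$ without a sharp constant.

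Our algorithm uses the *sphere comparison* idea of Abbe and Sandon [2], and a fourth-power eigenvalue condition appears among their sufficient conditions for block models. We do not claim that idea. Our main contribution is the lower bound, which shows that the fourth-power condition and the exponent $\gamma_*$ are limits for every algorithm.

### 1.7 Organization

- Section 2 gives the upper bound for a generic cluster.
- Section 3 shows that the same budget attains optimal accuracy for two blocks.
- Section 4 gives the lower bound and compares it with the upper bounds.
- Section 5 discusses limitations.

Proofs are in the appendix. Throughout, $C$ denotes a constant that may depend on the model and on fixed parameters, but not on $n$ or on the algorithm being bounded.

## 2 Recovery of a Generic Cluster

For the upper bound, we require that the leading eigenfunctions carry information about the cluster.

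**(A3)** *Visible cluster.* The number $-\lambda$ is not an eigenvalue of $K$, and $\Pi\psi\neq0$, where $\Pi$ is the orthogonal projection onto the eigenspace of $\lambda$.

Since $K$ is compact, this eigenspace is nontrivial and finite-dimensional. The condition $\Pi\psi\ne0$ holds for the population spectral cluster $\{\varphi>0\}$ of any nonzero $\varphi$ in it. Put

$$
p=d/n,\qquad t=\left\lceil\frac{\log(\sqrt n\,\log n)}{\log(d\lambda^2)}\right\rceil .
$$

**Algorithm 1 (Sphere comparison).**

1. Mark $u$ and $v$ as seen.
2. For $z=u$ and then $z=v$, set $S_0^z=\{z\}$. For $j=0,\dots,t-1$, query $S_j^z$, let $S_{j+1}^z$ be the previously unseen vertices in the answers, and mark them as seen.
3. Query $S_t^u$ and count the number $N$ of edges between $S_t^u$ and $S_t^v$.
4. Return
$$T=\frac{N-p\,|S_t^u|\,|S_t^v|}{p\lambda(d\lambda)^{2t}}.$$

**Theorem 3.** *Assume (A1)–(A3) and $d\lambda^4>1$. There is a constant $C$ such that*

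$$
\liminf_{n\to\infty}\ \mathrm{Adv}_n\big(Cn^{\gamma_*}\log^3n\big)>0 .
$$

*A positive advantage is attained by clipping and rescaling the output of Algorithm 1.*

The exponent has a simple explanation. The count $N$ fluctuates by about $\sqrt p\,d^t$, while the clusters shift its mean by about $p(d\lambda)^{2t}$. The shift dominates once $(d\lambda^2)^t\gg\sqrt n$, and reaching that depth costs $d^t$ queries.

## 3 Recovery of a Block with Optimal Accuracy

Consider a Galton–Watson tree with Poisson$(d)$ offspring. Give the root a uniform sign, and let each child independently copy its parent's sign with probability $(1+\lambda)/2$. Let $\eta_R$ be the expected absolute value of the posterior mean of the root's sign, given the tree and the signs at depth $R$. Then $\eta_R$ decreases to a limit $\eta$, which is positive exactly when $d\lambda^2>1$.

**Theorem 4.** *In the two-block model with $d\lambda^4>1$, for every $\gamma>\gamma_*$,*

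$$
\lim_{n\to\infty}\mathrm{Adv}_n(n^\gamma)=\eta^2 .
$$

The statement includes $\gamma\ge1$, where the algorithm may read the whole graph.

## 4 Negative Result

### 4.1 Lower Bound on the Number of Queries

**Theorem 5.** *Assume (A1) and (A2), and fix $\gamma<\gamma_*$. For every $\psi$ as in Section 1.4,*

$$
\mathrm{Adv}_n(n^\gamma)\to0 .
$$

*Moreover, any test with $n^\gamma$ queries has asymptotically the same acceptance probability in this model as in the Erdős–Rényi graph $G(n,d/n)$.*

Some comments on the proof follow.

- With $Q$ queries, an algorithm can find about $Q^2/n$ independent cycles. This is polynomially large in the range of interest, so we cannot argue that it sees only a tree.
- The likelihood ratio expands as a sum over subgraphs without leaves. For a fixed observed graph the terms are orthogonal. Adaptivity destroys this orthogonality, since the algorithm can pursue the cycles that look most informative.
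- Lemma 3 restores a second-moment bound. Adaptivity costs a polylogarithmic factor at each collision or branch point, but a factor arbitrarily close to one at every other edge. The second part preserves the sharp exponent, because the relevant paths have logarithmic length.
- The algorithm can also concentrate its search near earlier collisions. We control this with a matrix martingale in Lemma 4.

### 4.2 Comparison Between Upper and Lower Bounds

For the two-block model, the results combine as follows.

| Regime | Queries needed for positive advantage |
|---|---|
| $d\lambda^2\le1$ | no number suffices [18] |
| $d\lambda^4\le 1<d\lambda^2$ | $n^{1-o(1)}$ |
| $d\lambda^4>1$ | $n^{\gamma_*+o(1)}$ |

Take $d=10$. At $\lambda=0.8$, the exponent is about $0.62$. At $\lambda=0.5$, global spectral methods succeed, but no algorithm can save a polynomial factor in queries. For fixed $d$ and small normalized cut,

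$$
\gamma_*=\frac12+\frac{2\Phi}{\log d}+O(\Phi^2).
$$

The same separation occurs for ordinary, unsparsified neighborhood graphs in high dimension.

**Corollary 1.** *Fix $d>1$ and $\lambda\in(0,1)$. There are distributions $\mathbb P_n$, each uniform on two disjoint spheres in a Euclidean space of dimension depending on $n$, and radii $r_n$, with the following property. Theorems 4 and 5 hold for the $r_n$-neighborhood graph of $n$ samples from $\mathbb P_n$, with the two spheres as the blocks.*

Thus the two density clusters can be disconnected from one another, and partially recoverable by a global spectral method, while every sublinear power of $n$ is too small a budget for a local method.

## 5 Discussion

We have identified the query exponent of clustering in terms of two population quantities. Several questions remain.

Our results assume constant expected degree. When degrees vary, they carry some information at constant cost, and the natural question becomes the cost of improving on that information. We also keep the kernel fixed. Shrinking radii, and clusters of vanishing probability, are not covered.

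For clusters orthogonal to the leading eigenspace, Theorem 5 applies but need not be tight. We prove optimal accuracy only for two blocks. Finally, we do not determine the subpolynomial factors at the critical exponent.

---

## Appendix

Appendix A analyzes breadth-first search. The lower bound has three parts: a second-moment inequality for adaptive exploration (Appendix B), the geometry of the explored graph (Appendix C), and a deterministic bound on its leafless subgraphs (Appendix D). Appendix E proves the theorems.

Fix $\Lambda\ge1$ with $|K|\le\Lambda$. We write $\operatorname{polylog}n$ for a quantity bounded by $(\log n)^C$.

## A Breadth-First Search

Assume (A1)–(A3) and $d\lambda^4>1$. Then $d^t\le Cn^{\gamma_*}\log^2n$, so $d^t\log^2n\le n^{1-\delta}$ for some $\delta>0$ and all large $n$.

Norms in this appendix are in $L^2(\mathbb P)$. For a vertex set $S$, put $M_S=\sum_{i\in S}K(x_i,\cdot)$, a function of mean zero. The *history* consists of the answers so far and the positions of all seen vertices.

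**Lemma 1.** *Suppose at most $n^{1-\delta}$ vertices have been seen, the set $W$ has been queried, and the layer $S$ is queried next. Given the history, unseen vertices join the next layer independently. The mean measure of the positions of those that join is $h\,d\mathbb P$, where*

$$
0\le h\le C|S|,\qquad \int h\,d\mathbb P\le d|S|(1+Cn^{-\delta}),
$$

*and, for some constant function $c$,*

$$
\|h-c-dM_S\|\le Cn^{-\delta}\|M_S\|+C|S|(1+\|M_W\|)/n .
$$

*Proof.* The unseen positions are conditionally independent, with density proportional to $\prod_{i\in W}(1-\kappa(x_i,\cdot)/n)$. This density is $1+O(n^{-\delta})$. A vertex at $x$ joins with probability $1-\prod_{i\in S}(1-\kappa(x_i,x)/n)$. The first two bounds follow.

Put $g(\alpha,\beta)=e^{-p\alpha}(1-e^{-p\beta})$. Then

$$
h=n'\,g\big(|W|+M_W,\ |S|+M_S\big)\,(1+O(1/n)),
$$

where $n'=n(1+O(n^{-\delta}))$ does not depend on $x$. On the segment joining this argument of $g$ to $(|W|,|S|)$, we have $\partial_\beta g=p(1+O(n^{-\delta}))$ and $\partial_\alpha g=O(p^2|S|)$. The mean value theorem gives the last bound. ∎

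**Lemma 2.** *Start a search from $z$ at a time when at most $Cd^t\log n$ vertices have been seen and $\|M_W\|\le C(d\lambda)^t\log n$. Put $m_j=M_{S_j^z}/(d\lambda)^j$. The following hold conditionally on the history at the start.*

*(a) With probability $1-o(1)$, we have $|S_j^z|\le d^j\log n$ and $\|m_j\|\le\log n$ for all $j\le t$. Also $|S_t^z|=O_P(d^t)$.*

*(b) For $j\in\{t-1,t\}$, we have $m_j=\Pi K(x_z,\cdot)+\zeta^z+o_P(1)$, where $\zeta^z$ has mean zero and $\mathbb E\|\zeta^z\|^2\le C$.*

*(c) For fixed $j_0$, we have $m_t-\Pi m_{j_0}=O_P((d\lambda^2)^{-j_0/2})+o_P(1)$.*

*Proof.* Stop the process when either inequality in (a) fails. By Lemma 1, $|S_j^z|/(d(1+Cn^{-\delta}))^j$ is a supermartingale until then. Since $K$ annihilates constants, Lemma 1 also gives

$$
m_{j+1}=(K/\lambda)m_j+\zeta_j+r_j .
$$

Here the $\zeta_j$ are martingale differences, set to zero after stopping, and

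$$
\mathbb E\|\zeta_j\|^2\le C\,\frac{d^j}{(d\lambda)^{2j}}=C(d\lambda^2)^{-j},
$$

$$
\|r_j\|\le Cn^{-\delta}\log n+C\,\frac{\lambda^{-j}(d\lambda)^t\log^2n}{n}\le Cn^{-\delta}\log n .
$$

The last step uses $\lambda^{-j}(d\lambda)^t\le d^t$.

Since $\|K/\lambda\|=1$, we get $\max_j\|m_j\|\le\Lambda+\sum_j\|\zeta_j\|+o(1)$, and the sum has bounded expectation. Markov's inequality and the supermartingale maximal inequality show that stopping has probability $O(1/\log n)$. This proves (a).

By (A3) and compactness, $\|(K/\lambda)^k-\Pi\|\le\rho^k$ for some $\rho<1$. Unrolling the recursion from $0$ gives (b), with $\zeta^z=\sum_{j<t}\Pi\zeta_j$. Unrolling it from $j_0$ gives (c). ∎

## B A Second-Moment Inequality for Adaptive Exploration

### B.1 The Sampling Game

We pass to a game that gives the player more information than queries do. It has $m\le n^\gamma$ steps, where $\gamma<\gamma_*$.

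At step $i$, a *node* $i$ is created. The player first declares it to be either a root or a child of an earlier node $\mathrm{par}(i)$. The node then receives a *name* $y_i$, uniform on $[n]$ and independent of the past.

If $i$ is a child and $y_i\ne y_{\mathrm{par}(i)}$, we create an edge $e_i$ with *tail* $y_{\mathrm{par}(i)}$ and *head* $y_i$. The edge then receives a *mark* $b_i\in\{1,-1/\Lambda\}$. We compare two laws for the marks.

- Under $\mathbf P_0$, the mark is $1$ with probability $1/(1+\Lambda)$, independently of the past. It has mean zero.
- Under $\mathbf P_1$, each name $y$ has a hidden independent position $x_y\sim\mathbb P$. Given these, the mark is $1$ with probability $(1+K_{e_i})/(1+\Lambda)$, where $K_{e_i}$ is $K$ evaluated at the positions of the two ends.

The player obeys the following rules.

- Node 1 is a root and node 2 is its child. For the edge $e_2$ only, the kernel $K$ is replaced by $\lambda\,\psi\otimes\psi$.
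- All other children are created by *expanding* a node. This creates a Poisson$((1+\Lambda)d)$ number of children, one at a time.
- Only roots, node 2, and nodes with mark $1$ may be expanded. Each name is expanded at most once.

A player who stops early is assumed to create roots until step $m$.

The nodes form a forest. The edges form a multigraph $\mathcal G$ on the names, obtained from the forest by identifying nodes with equal names and discarding loops. A name is *repeated* if at least two nodes carry it. For an edge set $F$, let $j(F)$ be the number of repeated names incident to $F$.

**Proposition 1.** *Uniformly over strategies, the total variation distance between the laws of the transcript under $\mathbf P_0$ and $\mathbf P_1$ tends to zero.*

The likelihood ratio of the transcript is

$$
L=\mathbb E_x\prod_i(1+b_iK_{e_i}),
$$

where $\mathbb E_x$ integrates over the positions. From here to the end of Appendix D, all probabilities refer to $\mathbf P_0$.

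### B.2 The Inequality

Let $F$ be a multiset of edges on $[n]$, each carrying one of the two kernels above. Call $F$ *leafless* if no vertex has degree one. A leafless $F$ splits into *chains*: maximal paths or cycles whose interior vertices have degree two. Let $\beta(F)$ be their number, and define

$$
\tau(F)=\begin{cases}(\Lambda/\lambda)^{2\beta(F)}\lambda^{|F|}&\text{if $F$ is leafless},\\0&\text{otherwise.}\end{cases}
$$

Then

$$
\Big|\mathbb E_x\prod_{e\in F}K_e\Big|\le\tau(F).\tag{1}
$$

Indeed, both kernels integrate to zero in each variable, so a leaf makes the expectation vanish. Both are bounded by $\Lambda$ and have operator norm at most $\lambda$. Integrating out the interior of a chain of length $\ell$ therefore leaves a function bounded by $\Lambda^2\lambda^{\ell-2}$.

Fix a constant $\omega>1$ and put $H=\log^5n$. Set $w_i(F)=\omega$ if $e_i$ contains a leaf of $F$ that is incident to no edge created before step $i$. Otherwise set $w_i(F)=H$.

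For $0\le i\le m-|F|$, define $Z_F(i)$ and $V_F(i)$ by

$$
Z_F(0)=\mathbb E_x\prod_{e\in F}K_e,\qquad Z_F(i)=Z_F(i-1)+b_i\,Z_{F+e_i}(i-1),
$$

$$
V_F(0)=\tau(F)^2,\qquad V_F(i)=V_F(i-1)+w_i(F)\,V_{F+e_i}(i-1).
$$

Steps that create no edge change nothing. Unrolling gives $Z_\varnothing(m)=L$ and

$$
V:=V_\varnothing(m)=\sum_{F\subseteq\mathcal G}\tau(F)^2\prod_{e_i\in F}w_i(F_{>i}),\tag{2}
$$

where $F_{>i}$ consists of the edges of $F$ created after step $i$.

**Lemma 3.** *There is a random variable $D$ with $\mathbb ED=o(1)$, uniformly over strategies, such that $|L-1|\le D\sqrt{V-1}$.*

*Proof.* Put $q=\log^2n$, and let $\|\cdot\|_q$ be the $L^q(\mathbf P_0)$ norm. With the convention $0/0=0$, define

$$
R_F=\max_i\frac{|Z_F(i)|}{\sqrt{V_F(i)}},\qquad \rho=\max_{|F|\le m}\|R_F\|_q .
$$

Unrolling the recursions and using (1) and Cauchy–Schwarz gives $R_F\le2^{m/2}$. So $\rho$ is finite. Also $\rho\ge1$, by taking $F=\varnothing$.

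For $|F|<m$, let $\bar R_F=\max_eR_{F+e}$. There are at most $2n^2$ choices of $e$, so

$$
\|\bar R_F\|_q\le(2n^2)^{1/q}\rho=(1+o(1))\rho .\tag{3}
$$

For $|F|=m$, put $\bar R_F=0$.

*Step 1: the first nonzero value.* Let $i_F$ be the first time at which every leaf of $F$ is incident to a created edge. Before $i_F$, both $Z_F$ and $V_F$ vanish. If $i_F$ is never reached in the permitted range, then $R_F=0$.

If $F$ is leafless, then $i_F=0$ and the ratio at that time is at most $1$. Otherwise, at $i=i_F$,

$$
Z_F(i)=b_iZ_{F+e_i}(i-1),\qquad V_F(i)=\omega V_{F+e_i}(i-1).
$$

The ratio at that time is then at most $\omega^{-1/2}\bar R_F$.

*Step 2: later increments.* For $i>i_F$, we have $w_i(F)=H$. Put

$$
N(i)=Z_F(i)-Z_F(i_F),\qquad U(i)=V_F(i)-V_F(i_F).
$$

The value $U(i)$ is known before the mark $b_i$ is drawn. Hence, for each $a>0$, keeping only the increments with $U(i)\le a$ gives a martingale $N^a$. Its squared increments sum to at most

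$$
\bar R_F^2\sum_{i>i_F:\,U(i)\le a}V_{F+e_i}(i-1)\le\bar R_F^2\,a/H .
$$

The Burkholder and Doob inequalities [6] bound the $L^q$ norm of the maximum of a martingale by $Cq$ times that of its square function. Thus

$$
\big\|\max_i|N^a(i)|\big\|_q\le Cq\sqrt{a/H}\,\|\bar R_F\|_q .
$$

Nonzero values of $U$ lie between $\lambda^{2m}$ and $(CH)^m$, a range containing at most $n^2$ powers of two. If $a/2<U(i)\le a$, then $N(i)=N^a(i)$. If $U(i)=0$, then $N(i)=0$. So $D_F=\max_i|N(i)|/\sqrt{U(i)}$ satisfies

$$
\|D_F\|_q\le C(n^2)^{1/q}\,qH^{-1/2}\|\bar R_F\|_q=o(1)\,\rho ,\tag{4}
$$

uniformly in $F$.

*Step 3: closing the bound.* Combining Step 1 with (3) and (4),

$$
\rho\le\max\{1,\ (\omega^{-1/2}+o(1))\rho\}+o(1)\rho .
$$

Since $\omega>1$ and $1\le\rho<\infty$, this forces $\rho\le2$ for large $n$. Take $D=D_\varnothing$ and apply (4). ∎

## C Geometry of the Explored Graph

The definition of $\gamma_*$ lets us fix $\lambda^2<\theta_1<\theta_2<1$ and $\delta>0$ such that

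$$
\gamma\max\{1,2s\}<1-5\delta,\qquad\text{where } s=\frac{\log(d\theta_2)}{\log d}.\tag{5}
$$

Paths and cycles below are simple, and $|\Gamma|$ denotes the number of edges of $\Gamma$. Two parallel edges form a cycle.

**Lemma 4.** *There are constants $c_0,J$ and $\varepsilon>0$ such that the following hold with probability $1-o(1)$, uniformly over strategies.*

*(a) No name is carried by more than $c_0$ nodes.*

*(b) Every path of $\mathcal G$ containing $J$ repeated names has more than $\varepsilon\log_dn$ edges.*

*(c) The sum of $\theta_1^{|\Gamma|}$ over all paths of $\mathcal G$ is at most $n^{1-3\delta}$. The sum over paths with any two prescribed endpoints is at most $\operatorname{polylog}n$.*

*(d) The sum of $\theta_1^{|\Gamma|}$ over all cycles of $\mathcal G$ is at most $n^{-\delta}$.*

*Proof.* Put $\varepsilon=\delta/2$ and $\ell=\varepsilon\log_dn$. Part (a) holds because its failure probability is at most $n(m/n)^{c_0}$.

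*Growth of the forest.* Under $\mathbf P_0$, we may generate in advance, hidden from the player, the offspring numbers and marks of all potential descendants of each root and of node 2. When a node is created, those below it are still unrevealed.

The expandable descendants form a Galton–Watson tree with Poisson$(d)$ offspring. Each also has a Poisson$(\Lambda d)$ number of children that are leaves. Every fixed moment of the number of descendants at depth $k$, divided by $d^k$, is bounded uniformly in $k$. A union bound over nodes and depths $k\le m$ shows that, with probability $1-o(1)$,

$$
\text{every node has at most }n^\varepsilon d^k\text{ descendants at depth }k.\tag{6}
$$

On this event, every forest ball of radius $\ell$ has at most $\Delta=n^{3\varepsilon}$ nodes.

*Proof of (b).* Suppose a path of length at most $\ell$ contains $J$ repeated names. Trim it so that it contains exactly $J$ and begins and ends at repeated names.

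At each of these names, the path arrives at one node and leaves from one node. If these nodes differ, select both and cut the path there. If they coincide, or the name is an end of the path, select that node and any other node with the same name.

We obtain $J$ disjoint pairs of nodes with equal names. The selected nodes fall into at most $J+1$ groups, namely the pieces of the path and the extra single nodes. Each group has forest diameter at most $\ell$.

Describe a group by the index of its earliest selected node. Describe each of its members by its rank, in order of creation, among the nodes created from then on within distance $\ell$ of that node. On (6), at most $C_Jm^{J+1}\Delta^{2J}$ descriptions are needed.

For a fixed description, whether a node is selected is known before its name is drawn. The later node in each pair matches the earlier one with conditional probability $1/n$. So (b) fails with probability at most

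$$
o(1)+C_J\,m\,(m\Delta^2/n)^J,
$$

which tends to zero for a large enough constant $J$.

*Proof of (c).* Let $P$ be the $m\times m$ matrix with $P_{i,\mathrm{par}(i)}=1$ and zeros elsewhere. Put

$$
A=\sum_{k\ge0}\theta_2^kP^k,
$$

and let $a_i$ be its $i$th row, viewed as a column vector. Then $a_i$ is known before $y_i$ is drawn, and $\|a_i\|^2\le(1-\theta_2^2)^{-1}$. For nodes in the same tree, their last common ancestor gives

$$
\theta_2^{\operatorname{dist}(i,i')}\le a_i^\top a_{i'}.\tag{7}
$$

The squared operator norm of $P^k$ is the largest number of descendants at depth $k$ of any node. By (6), this is at most $\min\{n^\varepsilon d^k,m\}$. Split the series for $A$ at $k=\log_dm$, where $\theta_2^k=m^{s-1}$. With (5), this gives

$$
m\|A\|^2\le Cn^\varepsilon\, m^{\max\{1,2s\}}\log^2n\le n^{1-4\delta}.\tag{8}
$$

For each repeated name $y$, let $g_y=\sum_{i:y_i=y}a_i$, and put $B=\sum_yg_yg_y^\top$. We claim that $\|B\|\le C\log n$ with probability $1-o(1)$.

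If $y_i$ first appeared at a node $i'<i$, set $X_i=a_ia_i^\top+a_{i'}a_{i'}^\top$. Otherwise set $X_i=0$. On (a), we have $B\preceq c_0\sum_iX_i$. The $X_i$ are positive semidefinite and have bounded norm. Their conditional means, taken just before each name is drawn, satisfy

$$
\sum_i\mathbb E[X_i\mid\text{past}]\preceq\frac1n\sum_{i'<i}(a_ia_i^\top+a_{i'}a_{i'}^\top)\preceq\frac{m}{n}A^\top A .
$$

By (8), this has norm at most one.

We use the matrix Freedman inequality [22]. For a symmetric $m\times m$ matrix martingale with increments of norm at most $R$, the probability that its largest eigenvalue reaches $z$ while its predictable quadratic variation has norm at most $\sigma^2$ is at most

$$
m\exp\{-z^2/(2\sigma^2+2Rz/3)\}.
$$

Apply this to the centered $X_i$. Both $R$ and $\sigma^2$ are constants, so the claim follows.

Now cut a path of $\mathcal G$ at each of its $j$ repeated names. The $j+1$ pieces, some possibly trivial, lift to forest paths and are determined by their end nodes. By (7), the sum of $\theta_2^{|\Gamma|}$ over all paths with $j$ repeated names is at most

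$$
(A^\top\mathbf 1)^\top B^j(A^\top\mathbf 1)\le m\|A\|^2\|B\|^j .
$$

With prescribed endpoints, the bound is $C\|B\|^j$ instead.

By (b), such paths have at least $\ell\lfloor j/J\rfloor$ edges. Replacing $\theta_2$ by $\theta_1$ therefore gains a factor $n^{-\varepsilon'\lfloor j/J\rfloor}$ for some $\varepsilon'>0$. Since

$$
\sum_{j\ge0}(C\log n)^j\,n^{-\varepsilon'\lfloor j/J\rfloor}\le\operatorname{polylog}n,
$$

both statements in (c) follow from (8).

*Proof of (d).* The cycles created at step $i$ correspond to existing paths from the tail of $e_i$ to its head, and the head is uniform. Their conditional expected weight is therefore at most $1/n$ times the total weight of paths starting at the tail.

On (6), each name is the tail in at most $Cn^\varepsilon$ steps. By (c), the sum of these conditional expectations is at most $Cn^{\varepsilon-3\delta}\le n^{-2\delta}$ with probability $1-o(1)$. Stop before this sum would exceed $n^{-2\delta}$, and apply Markov's inequality to the stopped total cycle weight. ∎

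## D Leafless Subgraphs

The results of this appendix are deterministic consequences of the event in Lemma 4.

An edge set $F\subseteq\mathcal G$ comes from a forest by identifying at most $c_0$ nodes at each repeated name. Its cycle space thus has dimension at most $c_0j(F)$. If $F$ is leafless, counting degrees gives

$$
\#\{\text{vertices of degree at least }3\}\le2c_0j(F),\qquad\beta(F)\le3c_0j(F).\tag{9}
$$

**Lemma 5.** *Fix $\theta<\theta_1$ and let $1\le H_1\le\operatorname{polylog}n$. On the event of Lemma 4,*

$$
\sum_{F\subseteq\mathcal G\ \mathrm{leafless}}\theta^{|F|}H_1^{j(F)}=1+o(1).
$$

*Proof.* Declare each edge of $\mathcal G$ open independently with probability $\theta$, and let $\mathcal K$ be the largest open leafless subgraph. Every open leafless subgraph is a union of chains of $\mathcal K$. By (9), the sum is at most

$$
\mathbb E\,H_2^{j(\mathcal K)},\qquad H_2=8^{c_0}H_1,
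$$

where the expectation is over the open edges only.

Call an edge *special* if it is incident to a repeated name. Since $\mathcal K$ is leafless, it has at least $j(\mathcal K)$ special edges. A *dumbbell* is an edge-disjoint union of two cycles and a path joining them. We claim that $\mathcal K$ contains an edge-disjoint family of cycles and dumbbells covering at least a quarter of its special edges.

Suppose first that at least half of the special edges are not bridges. A uniform element of the binary cycle space contains each non-bridge with probability $1/2$. Some element thus contains half of the special non-bridges, and it decomposes into edge-disjoint cycles.

Otherwise, contract the 2-edge-connected components of $\mathcal K$ to obtain a forest of bridges. Each leaf component of this forest contains a cycle through the end of its unique bridge. In each tree, select a uniformly random even set of leaf components.

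Delete the internal edges of all leaf components, and take a spanning forest of what remains. Pair the attachment vertices of the selected components by edge-disjoint paths in this spanning forest. A bridge is used exactly when each side has an odd number of selected leaves, which has probability $1/2$. Adding a cycle at both ends of each path gives edge-disjoint dumbbells. Some selection covers half of the special bridges, which proves the claim.

Give an ordinary edge weight $\theta$ and a special edge weight $\theta H_2^4$. Let $\mathrm{wt}$ denote the product of edge weights. Summing over all edge-disjoint families, and using independence,

$$
\mathbb E\,H_2^{j(\mathcal K)}\le\prod_\Gamma(1+\mathrm{wt}(\Gamma))\le\exp\sum_\Gamma\mathrm{wt}(\Gamma),\tag{10}
$$

where $\Gamma$ ranges over cycles and dumbbells.

By Lemma 4(b), a path or cycle $\Gamma$ has at most $C(1+|\Gamma|/\log n)$ special edges. Since $\theta<\theta_1$, it follows that

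$$
(1+|\Gamma|)\,\mathrm{wt}(\Gamma)\le\theta_1^{|\Gamma|}\operatorname{polylog}n .
$$

By Lemma 4(d), the cycles have total weight at most $n^{-\delta}\operatorname{polylog}n$, even when each is counted once per vertex.

A dumbbell is specified by two cycles, a vertex on each, and a path between these vertices. By Lemma 4(c) and (d), the dumbbells have total weight at most $n^{-2\delta}\operatorname{polylog}n$. So the right side of (10) is $1+o(1)$. The empty subgraph contributes $1$, giving the matching lower bound. ∎

*Proof of Proposition 1.* Choose $\omega>1$ with $\theta:=\omega\lambda^2<\theta_1$, and work on the event of Lemma 4.

Consider a leafless $F$ in (2) and an edge $e_i\in F$. Suppose its head is not repeated and has degree two in $F$. Then $e_i$ is the first edge created at that name, and the other edge of $F$ there comes later. Hence $w_i(F_{>i})=\omega$.

Every other edge has a head that is repeated or has degree at least three. By Lemma 4(a) and (9), there are at most $3c_0j(F)$ such edges. Using (9) again to bound $\tau(F)$,

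$$
1\le V\le\sum_{F\ \mathrm{leafless}}\theta^{|F|}H_1^{j(F)},\qquad H_1=\big((\Lambda/\lambda)^4H\big)^{3c_0}.
$$

Lemma 5 gives $V\to1$ in probability, and Lemma 3 then gives $L\to1$ in probability. Since $L\ge0$ and $\mathbb E_0L=1$, we conclude that $\mathbb E_0|L-1|=2\,\mathbb E_0(1-L)_+\to0$. ∎

## E Proof of Major Theorems

### E.1 Proof of Theorem 3

We may assume $u\ne v$. Apply Lemma 2 to the two searches in turn. With probability $1-o(1)$, they use at most $Cd^t\log n\le Cn^{\gamma_*}\log^3n$ queries, including the final step. Return zero if this budget would be exceeded.

Before step 3, no pair in $S_t^u\times S_t^v$ has been examined. Given the history, $N-p|S_t^u||S_t^v|$ has variance at most $Cp|S_t^u||S_t^v|$ and mean

$$
p\sum_{i\in S_t^v}M_{S_t^u}(x_i).\tag{11}
$$

Its fluctuation contributes $O_P(\sqrt n/(d\lambda^2)^t)=o_P(1)$ to $T$.

Next condition on the history just before $S_t^v$ is generated. By Lemma 1, the sum in (11) has mean $\langle M_{S_t^u},h\rangle$ and variance at most $C|S_{t-1}^v|\,\|M_{S_t^u}\|^2$. After division by $(d\lambda)^{2t}$, Lemma 2(a) makes both this fluctuation and the error term of Lemma 1 negligible. Therefore

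$$
T=\lambda^{-2}\langle m_t^u,m_{t-1}^v\rangle+o_P(1).\tag{12}
$$

By Lemma 2(b), $T=T_0+o_P(1)$, where

$$
T_0=\lambda^{-2}\big\langle\Pi K(x_u,\cdot)+\zeta^u,\ \Pi K(x_v,\cdot)+\zeta^v\big\rangle .
$$

Here we set $\zeta^v=0$ if the first search fails Lemma 2(a).

Let $(\varphi_k)$ be an orthonormal basis of the range of $\Pi$. Conditioning successively on the two searches gives

$$
\mathbb ET_0^2\le C,\qquad\mathbb E[T_0\mid x_u,x_v]=\sum_k\varphi_k(x_u)\varphi_k(x_v).
$$

Thus $\mathbb E[T_0\psi(x_u)\psi(x_v)]=\|\Pi\psi\|^2>0$.

Let $Y$ be $T/a$ clipped to $[-1,1]$. Its advantage is at least $a^{-1}(\|\Pi\psi\|^2-C/a)-o(1)$. This is positive for a large enough constant $a$. ∎

### E.2 Proof of Theorem 4

*Upper bound.* We follow [19]. Fix $R$, and reveal the graph together with the signs of all vertices at distance at least $R$ from $\{u,v\}$. The two depth-$R$ neighborhoods converge in total variation to independent copies of the tree in Section 3.

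In the posterior law of the remaining signs, the non-edges contribute a factor that is constant up to $1+o_P(1)$. This is because the revealed signs sum to $O_P(\sqrt n)$. The posterior is therefore asymptotically the product of the two tree posteriors. Every algorithm has advantage at most $\eta_R^2+o(1)$, and we let $R\to\infty$.

*Lower bound.* Explore the depth-$R$ neighborhoods of $u$ and $v$, and call their depth-$R$ vertices *sources*. The number of sources is $O_P(1)$. Run the search of Algorithm 1 from each source in turn, and then compute $T(z,z')$ for all pairs of distinct sources. This costs at most $n^\gamma$ queries with probability $1-o(1)$.

The proof of (12) applies to each pair. In the two-block model it gives

$$
T(z,z')=w_zw_{z'}+o_P(1),\qquad w_z=(d\lambda)^{-t}\sum_{i\in S_t^z}x_i .
$$

By Lemma 2(c), $w_z$ is approximated arbitrarily well by the corresponding normalized sum at a large fixed depth $j_0$. Conditionally on earlier searches, the first $j_0$ layers converge in total variation to the tree of Section 3, since the unseen signs have probabilities $1/2+o(1)$.

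Hence the $w_z$, jointly with the two signed neighborhoods, converge in law to the martingale limits $W_z$ of the normalized sign sums on independent subtrees. Given the source signs, the $W_z$ are independent. The channel from $x_z$ to $W_z$ is symmetric, and it is informative because $\mathbb E[W_z\mid x_z]=x_z$.

Let $f_u$ be the posterior mean of $x_u$ in the limit model, given its depth-$R$ tree and the $W_z$ below it. Define $f_v$ likewise. Yu and Polyanskiy [23] prove that observing the depth-$R$ signs through independent copies of any fixed informative symmetric channel gives the same limiting accuracy, as $R\to\infty$, as observing them exactly. Thus $\mathbb E|f_u|\to\eta$. The rule $\operatorname{sign}(f_uf_v)$ has advantage $(\mathbb E|f_u|)^2$.

If at least three $W_z$ are nonzero, their pairwise products determine them up to a common sign. They then determine $f_uf_v$, since each factor is odd in the $W_z$. If all $W_z$ vanish, then $f_uf_v=0$.

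The remaining case has probability tending to zero as $R\to\infty$. Indeed, the number of sources tends to zero or infinity, and each $W_z$ is nonzero independently with a fixed positive probability.

So a bounded measurable function of the unsigned neighborhoods and the pairwise products has limiting advantage arbitrarily close to $\eta^2$. Approximate it in $L^1$ by a function with values in $[-1,1]$ that is continuous in the products. Applying this function to the $T(z,z')$ proves the lower bound. ∎

### E.3 Proof of Theorem 5

First replace each edge probability $\kappa/n$ by $1-e^{-\kappa/n}$. Given the positions, the squared Hellinger distance is $O(n^{-3})$ per pair. The law of the positions and graph therefore changes by $o(1)$ in total variation.

We simulate an algorithm with $n^\gamma$ queries inside the sampling game. Give it $u=y_1$ and $v=y_2$, but do not report the edge $e_2$ or its mark.

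Both graph models are invariant under relabeling. Using a lazily sampled random permutation, we may therefore treat a query to a vertex that the algorithm has not yet seen as a query to a uniform such vertex. We produce this vertex by creating roots until a suitable name appears.

To answer a first query to a name $y$, expand a node through which the algorithm learned that name. Report as its neighbors:

- the names not yet expanded that occur among its children with mark $1$;
- the previously expanded names whose answers contained $y$.

Under $\mathbf P_1$, the numbers of children with mark $1$ and with the various names $y'\ne y$ are conditionally independent Poisson variables with means $\kappa(x_y,x_{y'})/n$. Each pair is decided once, when its first end is expanded. The answers thus have exactly the law of the modified graph. Under $\mathbf P_0$, they have the law of $G(n,1-e^{-d/n})$, which is within $o(1)$ of $G(n,d/n)$ in total variation.

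Fix $\gamma<\gamma'<\gamma_*$. Under either law, the simulation uses at most $n^{\gamma'}$ steps with probability $1-o(1)$. Truncate it there. Proposition 1 now proves the statement about testing.

For the advantage, let $Y$ be the output and ignore the event $u=v$, which has probability $1/n$. Under $\mathbf P_0$, the mark $b_2$ is independent of $Y$ and has mean zero. Under $\mathbf P_1$, given $u,v$ and the positions, it is independent of $Y$ and has mean $(\lambda/\Lambda)\psi(x_u)\psi(x_v)$. Hence

$$
\frac\lambda\Lambda\,\big|\mathbb E[Y\psi(x_u)\psi(x_v)]\big|\le\big|\mathbb E_1[b_2Y]-\mathbb E_0[b_2Y]\big|+o(1).
$$

By Proposition 1, the right side tends to zero uniformly over algorithms. ∎

### E.4 Proof of Corollary 1

Let $x_i=(\mu\sigma_i,\xi_i)$, where the $\sigma_i$ are uniform signs and the $\xi_i$ are independent and uniform on the unit sphere of $\mathbb R^D$. Then

$$
\|x_i-x_j\|^2=2-2\langle\xi_i,\xi_j\rangle+4\mu^2\mathbf 1\{\sigma_i\ne\sigma_j\}.
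$$

For large $n$, choose $r$ and $\mu>0$ so that the connection probabilities within and between the spheres are $d(1+\lambda)/n$ and $d(1-\lambda)/n$.

For fixed $n$, the multivariate central limit theorem shows that the variables $\sqrt D\langle\xi_i,\xi_j\rangle$, $i<j$, converge jointly to independent standard normals as $D\to\infty$. The joint law of the signs and the graph, which lives on a finite set, therefore converges to the two-block model. Choose $D$ so large that the total variation distance is at most $1/n$. Every advantage and every acceptance probability then changes by $o(1)$. ∎
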